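\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\gtw}{\gamma\mbox{-}\mathsf{tw}}

\title{From Dominated Balanced Separators to Dominated Tree-Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The tree-domination number of a graph is the least $w$ for which it has a tree-decomposition whose bags induce subgraphs of domination number at most $w$.
We prove that if, in every induced subgraph of $G$, every vertex set has a balanced separator dominated by $k$ vertices, then $G$ has tree-domination number $\mathcal{O}(k^{14})$.
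For hereditary classes, this settles the radius-one case of a conjecture of Abrishami et al.\ \cite{ACKPPR}, in the sharp form where the radius is not allowed to grow.

The method gives more.
In a hereditary class, separators dominated by $\mathcal{O}(|X|^{1-\varepsilon})$ vertices for each set $X$ already force bounded tree-domination number.
Even-hole-free graphs, and graphs excluding a wheel as an induced minor, have bounded tree-domination number.
Lastly, the Gartland--Lokshtanov conjecture on separators is equivalent to a full Grid Theorem for induced minors, with tree-domination number in place of treewidth.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Grid Theorem of Robertson and Seymour \cite{RS5} says that graphs excluding a planar minor have bounded treewidth.
It can equally well be read as a statement about separators.
A set $S$ is a \emph{balanced separator for} $X\subseteq V(G)$ if no component of $G-S$ contains more than $|X|/2$ vertices of $X$, and a class has bounded treewidth exactly if all vertex sets of its graphs have balanced separators of bounded size \cite{RS13,Reed}.

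Excluding a planar graph as an \emph{induced minor}, that is, under vertex deletions and edge contractions only, need not bound the clique number.
One can then no longer ask for small separators or small bags.
Gartland and Lokshtanov proposed to ask for separators that are \emph{dominated} by few vertices, meaning that they lie in the closed neighborhood $N[Z]$ of a small set $Z$.

\begin{conjecture}[Gartland and Lokshtanov \cite{Gartland}]\label{conj:GL}
For every planar graph $H$ there is an integer $k$ such that every graph $G$ without $H$ as an induced minor has a balanced separator for $V(G)$ that is dominated by at most $k$ vertices.
\end{conjecture}

Dominated separators have been found in a number of hereditary classes\footnote{A class is \emph{hereditary} if it is closed under vertex deletion.} \cite{CGHLS15,CGHLS2,CCLMS,CGKM}, and they are the basis of several algorithms for \textsc{Maximum Weight Independent Set}.
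However, the step from separators to tree-decompositions has been missing in this setting.

Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski \cite{ACKPPR} conjectured that balanced separators covered by few balls of bounded radius yield tree-decompositions with bags of the same kind, and they reduced this to separators of radius one.
Their conjecture permits a larger radius for the bags.
The version in which the radius is preserved is Conjecture~1.3 in \cite{CCK}, and for radius one it reads as follows.

\begin{conjecture}[see \cite{ACKPPR,CCK}]\label{conj:sep}
For every $k$ there is a $k'$ with the following property.
If a graph has, for every weighting of its vertices, a balanced separator dominated by at most $k$ vertices, then it has a tree-decomposition in which every bag is dominated by at most $k'$ vertices.
\end{conjecture}

Preserving the radius matters.
Balls of radius two do not detect induced walls in any robust way: the graph obtained from $K_n$ by subdividing every edge once is covered by a single ball of radius three, and its branch vertices by a single ball of radius two.
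Chudnovsky, Gollin, Krnc, and Milani\v{c} \cite{CGKM} point out that the radius-one implication would turn a weighted form of Conjecture~\ref{conj:GL} into a direct induced analogue of the Grid Theorem.

For $n$-vertex graphs, Conjecture~\ref{conj:sep} holds if $k'$ may depend logarithmically on $n$, and bounds independent of $n$ are known for graphs of bounded doubling dimension \cite{ACKPPR}.
Chudnovsky and Hickingbotham \cite{CH} studied the problem in graphs with a forbidden biclique.
Chudnovsky, Codsi, and Kaneshiro \cite{CCK} confirmed it under further hypotheses, which include bounded clique number and an excluded complete bipartite induced minor.

\subsection{Our results}

We prove Conjecture~\ref{conj:sep} for all hereditary classes, with a polynomial bound.
This is the setting of Conjecture~\ref{conj:GL} and of all the separator theorems cited above.

We say that $Z\subseteq V(G)$ \emph{splits} $X\subseteq V(G)$ if $N[Z]$ is a balanced separator for $X$.
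A graph is \emph{$k$-separable} if each of its vertex sets is split by a set of at most $k$ vertices.
This is the hypothesis of Conjecture~\ref{conj:sep} restricted to weights in $\{0,1\}$.
The \emph{tree-domination number} $\gtw(G)$ is the least $w$ such that $G$ has a tree-decomposition in which every bag is dominated by at most $w$ of its own vertices.

\begin{theorem}\label{thm:main}
There is a function $f(k)\in\mathcal{O}(k^{14})$ such that for every positive integer $k$, if every induced subgraph of a graph $G$ is $k$-separable, then $\gtw(G)\leq f(k)$.
\end{theorem}

The proof calls on the hypothesis only for sets of one fixed size.
As a result, much weaker separators suffice.
Recall that a \emph{bramble} is a family of connected vertex sets, any two of which intersect or are joined by an edge.

\begin{theorem}\label{thm:equiv}
For a hereditary class $\mathcal{G}$, the following are equivalent.
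\begin{enumerate}
\item $\mathcal{G}$ has bounded tree-domination number.
\item There is a $k$ such that for every bramble in a graph of $\mathcal{G}$, some set $N[Z]$ with $|Z|\leq k$ meets all of its members.
\item There is a $k$ such that every graph in $\mathcal{G}$ is $k$-separable.
\item There are $c\geq 1$ and $\varepsilon\in(0,1)$ such that in every graph of $\mathcal{G}$, every vertex set $X$ is split by at most $c|X|^{1-\varepsilon}$ vertices.
\end{enumerate}
\end{theorem}

The exponent in the last statement cannot be raised to $1$, since every set splits itself.

Known separator theorems now become decomposition theorems.
The \emph{$\ell$-wheel} consists of a cycle of length $\ell$ and a vertex adjacent to all of it, and $S_{t,t,t}$ is the claw with each edge replaced by a path of length $t$.

\begin{corollary}\label{cor:classes}
For all $\ell\geq 3$ and $t\geq 2$, the following classes have bounded tree-domination number:
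\begin{enumerate}
\item even-hole-free graphs,
\item graphs with no induced three-path-configuration,
\item graphs that contain neither $S_{t,t,t}$ nor the line graph of a subdivision of the $(t\times t)$-wall as an induced subgraph, and
\item graphs without the $\ell$-wheel as an induced minor.
\end{enumerate}
\end{corollary}

We do not prove Conjecture~\ref{conj:GL}.
We show that it is equivalent to the induced Grid Theorem described in \cite{CGKM}, and also to a statement that looks far weaker.

\begin{theorem}\label{thm:GL}
The following are equivalent.
\begin{enumerate}
\item Conjecture~\ref{conj:GL} holds.
\item For every planar graph $H$, the graphs without $H$ as an induced minor have bounded tree-domination number.
\item For every planar graph $H$ there are $c\geq 1$ and $\varepsilon\in(0,1)$ such that in every graph without $H$ as an induced minor, every vertex set $X$ is split by at most $c|X|^{1-\varepsilon}$ vertices.
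\end{enumerate}
\end{theorem}

\subsection{The problem of splitting a dominated boundary}

The classical construction of a tree-decomposition from separators \cite{RS13,Reed} maintains a connected set $D$ with a small boundary $N(D)$.
When the boundary grows too large, it is cut in half by a balanced separator.

In our setting the boundary may be huge, and all we have is a small set $C$ dominating it.
The natural move is to split $C$, so that each remaining part of $D$ needs only half of $C$.
This fails when the separator contains most of $C$.
For instance, a single vertex adjacent to all of $C$ splits $C$, yet every remaining part of $D$ may still need all of $C$ to dominate its boundary.
One can cover the boundary by a ball of radius two around that vertex, but then the radius has grown.

Our way around this resembles an argument of Choi and Wiederrecht \cite[Theorem~6.1]{CW}, who faced the lack of an induced Menger theorem when looking for ladders in $K_{1,d}$-free graphs.
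They keep one side of their linking problem fixed and let the other side be replaced.
After each failed attempt, they set aside the closed neighborhoods of a few vertices and turn to a new target.
If too many attempts fail, the pieces left over from these attempts fit together into the induced subgraph they were looking for.

Our scheme is for separating instead of linking.
The fixed side is $D$, and the target is a subset $T\subseteq C$.
We look only at boundary vertices whose neighbors in $C$ all lie in $T$.
If none of these has many neighbors in $T$, then splitting $T$ lets us discard a quarter of $T$.
Otherwise we record such a vertex, set its closed neighborhood aside, and replace $T$.
The recorded vertices are pairwise non-adjacent.

Two further ingredients are needed.
First, we prescribe the targets in advance, so that the recorded vertices are forced to form a dense induced subgraph without large bicliques.
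Second, every vertex added to $C$ has all its neighbors in $C$ within a single target.
This keeps $G[C]$ sparse, and it is the reason that we need no bound on the clique number of $G$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects notation and the results we cite.
Section~\ref{sec:webs} defines the sequences of targets and the graphs that arise when all attempts fail.
In Section~\ref{sec:cleaning} we choose the targets so that these graphs are incompatible with dominated separators.
Section~\ref{sec:release} contains the replacement argument, and Section~\ref{sec:decomp} builds the tree-decomposition and proves Theorems~\ref{thm:main} and~\ref{thm:equiv}.
The applications are in Section~\ref{sec:applications}, and Section~\ref{sec:conclusion} discusses what our argument leaves open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[a]=\{1,\dots,a\}$.
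For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbor in $X$, and $N(X)=N[X]\setminus X$.
Neighborhoods are taken in $G$ unless a subscript says otherwise.
Two sets $X,Y$ are \emph{non-adjacent} if $N[X]\cap Y=\emptyset$, and \emph{adjacent} otherwise.
A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph.
We identify components with their vertex sets.

A graph is \emph{$\Delta$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $\Delta$.
Such a graph is $(\Delta+1)$-colorable.

A subdivision of a graph $\Gamma$ is \emph{proper} if every edge is subdivided at least once.
In the \emph{$1$-subdivision}, every edge is subdivided exactly once.

\begin{observation}\label{obs:subdivision}
Let $G$ be a proper subdivision of $\Gamma$ and let $X\subseteq V(\Gamma)$.
If $Z$ splits $X$ in $G$, then $\Gamma$ has a balanced separator for $X$ of size at most $2|Z|$.
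\end{observation}
\begin{proof}
Let $S$ consist of $Z\cap V(\Gamma)$ and both ends of every edge of $\Gamma$ whose path in $G$ has an internal vertex in $Z$.
Then $|S|\leq 2|Z|$.
Since the subdivision is proper, the vertices of $\Gamma-S$ and the paths replacing its edges all avoid $N[Z]$.
So each component of $\Gamma-S$ lies in a component of $G-N[Z]$.
\end{proof}

We use the following theorem only for sublinear separators.

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{thm:KO}
For every graph $F$ and every positive integer $s$ there is a $\Delta$ such that every graph of average degree at least $\Delta$ contains $K_{s,s}$ as a subgraph or a subdivision of $F$ as an induced subgraph.
\end{theorem}

\subsection{Tree-domination number}

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} $\beta(t)\subseteq V(G)$ to each node $t$ of a tree, so that both ends of every edge lie in a common bag, and the nodes whose bags contain a given vertex form a non-empty subtree.
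Writing $\gamma$ for the domination number, $\gtw(G)$ is the minimum of $\max_t\gamma(G[\beta(t)])$ over all tree-decompositions.
The treewidth is the minimum of $\max_t|\beta(t)|-1$.
A graph of treewidth at most $w$ is $w$-degenerate, so it has at most $w$ times as many edges as vertices.

\begin{theorem}[\cite{RS13,Reed}, see also {\cite[Chapter~11]{FG}}]\label{thm:tw}
If every vertex set of a graph $\Gamma$ has a balanced separator of size at most $s$, then $\Gamma$ has treewidth at most $3s$.
\end{theorem}

The next lemma is the standard packing argument for tree-decompositions \cite{RS5}.
It is used for the tree-independence number in \cite{CW}.

\begin{lemma}\label{lem:packing}
Let $\gtw(G)\leq w$, let $\mathcal{F}$ be a family of connected vertex sets of $G$, and let $p\geq 1$.
Then $\mathcal{F}$ has $p$ pairwise non-adjacent members, or there is a set $Z$ of at most $(p-1)w$ vertices such that $N[Z]$ meets every member of $\mathcal{F}$.
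\end{lemma}
\begin{proof}
We use induction on $p$.
The statement is clear if $p=1$ or $\mathcal{F}=\emptyset$.
Otherwise, root a tree-decomposition witnessing $\gtw(G)\leq w$.
For each member of $\mathcal{F}$, the nodes whose bags meet it form a subtree.
Choose $A\in\mathcal{F}$ so that the top node $t$ of its subtree is as deep as possible.
If $A'\in\mathcal{F}$ is adjacent to $A$, then their subtrees intersect, and by the choice of $A$ the subtree of $A'$ contains $t$.
So all members disjoint from $\beta(t)$ are non-adjacent to $A$.
Apply the induction hypothesis to these members, and add either $A$ to the packing or a dominating set of $\beta(t)$ to $Z$.
\end{proof}

\section{Schedules and webs}\label{sec:webs}

A schedule lists the targets that we will try, in order.

\begin{definition}
Let $k$ be a positive integer.
A \emph{$k$-schedule} of \emph{order} $n$ and \emph{width} $L$ is a tuple $\mathcal{S}=(I;T_1,\dots,T_m)$ with $m\geq 1$, where $|I|=n$, each $T_j$ is a subset of $I$ of size $L$, and
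\[L\geq 4(m+k).\]
The sets $T_j$ are the \emph{targets} of $\mathcal{S}$.
\end{definition}

The inequality will ensure that a single successful attempt pays for all the failed ones.
The following graph is what remains if every attempt fails.

\begin{definition}
Let $\mathcal{S}=(I;T_1,\dots,T_m)$ be a $k$-schedule of width $L$.
An \emph{$\mathcal{S}$-web} is a bipartite graph with sides $I$ and $\{y_1,\dots,y_m\}$ such that for each $j\in[m]$,
\begin{itemize}
\item all neighbors of $y_j$ lie in $T_j$, and
\item $y_j$ has more than $L/(4k)$ neighbors.
\end{itemize}
\end{definition}

We have no control over which vertices of $T_j$ are adjacent to $y_j$.
So we need schedules for which \emph{every} web is far from having dominated separators.

\section{Cleaning a web}\label{sec:cleaning}

Our first schedule comes from an affine plane.
We clean its webs by keeping a random part of one side, as in \cite{KO}.

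\begin{lemma}\label{lem:affine}
For every positive integer $k$ there is a $k$-schedule $\mathcal{S}$ of order $\mathcal{O}(k^9)$ and width $\mathcal{O}(k^5)$ such that every $\mathcal{S}$-web has an induced subgraph that is not $k$-separable.
\end{lemma}
\begin{proof}
Let $d\coloneqq 8k$, and let $q$ be a prime with $18kd^3<q\leq 36kd^3$.
Put $I\coloneqq\mathbb{F}_q^2\times[8d]$.
Fix $d$ of the $q+1$ parallel classes of lines in $\mathbb{F}_q^2$, and let the targets be the sets $\ell\times[8d]$, where $\ell$ is a line in one of these classes.
Thus
\[n=8dq^2,\qquad m=dq,\qquad L=8dq=8m\geq 4(m+k).\]
As $q\in\mathcal{O}(k^4)$, this is a $k$-schedule $\mathcal{S}$ of the stated order and width.
Every element of $I$ lies in exactly $d$ targets, and two distinct targets share at most $8d$ elements.

Consider an $\mathcal{S}$-web with sides $I$ and $Y$.
It has more than $mL/(4k)=dn/(4k)=2n$ edges.
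At most $n$ of them end in a vertex of $I$ of degree one, and all vertices of $I$ have degree at most $d$.
Hence more than $n/d=8q^2$ vertices of $I$ have degree at least two.

Let $Y'$ contain each vertex of $Y$ independently with probability $1/d$.
Call $x\in I$ \emph{good} if it has exactly two neighbors in $Y'$.
A vertex of degree between $2$ and $d$ is good with probability at least
\[\frac{1}{d^2}\Big(1-\frac1d\Big)^{d-2}\geq\frac{1}{3d^2}.\]
Let $\Gamma$ be the simple graph on $Y'$ in which two vertices are adjacent if they have a good common neighbor.
Two vertices of $Y$ have at most $8d$ common neighbors, so each edge of $\Gamma$ accounts for at most $8d$ good vertices.
Therefore
\[\mathbb{E}\,|E(\Gamma)|\geq\frac{8q^2}{3d^2\cdot 8d}=\frac{q^2}{3d^3}>6kq=6k\cdot\mathbb{E}\,|Y'|.\]
Fix $Y'$ with $|E(\Gamma)|>6k|V(\Gamma)|$.
Then $\Gamma$ has treewidth greater than $6k$.

The set $Y'$, together with one good common neighbor for each edge of $\Gamma$, induces the $1$-subdivision of $\Gamma$.
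If this graph were $k$-separable, then by Observation~\ref{obs:subdivision} every vertex set of $\Gamma$ would have a balanced separator of size at most $2k$.
This contradicts Theorem~\ref{thm:tw}.
\end{proof}

In the second schedule, $k$ is almost as large as the width.

\begin{lemma}\label{lem:random}
Let $c\geq 1$, let $\varepsilon\in(0,1)$, and let $s\coloneqq\lfloor 6/\varepsilon\rfloor+1$.
For every $\Delta$ there are integers $k$ and $L$ with $k\geq cL^{1-\varepsilon}$, and a $k$-schedule $\mathcal{S}$ of width $L$, such that every $\mathcal{S}$-web has average degree at least $\Delta$ and has no $K_{s,s}$ subgraph.
\end{lemma}
\begin{proof}
Let $L$ be a large multiple of $8$, and put
\[m\coloneqq L/8,\qquad k\coloneqq\lceil cL^{1-\varepsilon}\rceil,\qquad n\coloneqq\lceil L^{1+\varepsilon/2}\rceil.\]
For large $L$ we have $k\leq L/8$, so $L\geq 4(m+k)$.
Choose $T_1,\dots,T_m$ independently and uniformly among the $L$-element subsets of $I\coloneqq[n]$.

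A given set of $s$ elements lies in a given target with probability at most $(L/n)^s\leq L^{-\varepsilon s/2}$.
So the probability that some $s$ targets have $s$ common elements is at most
\[(nm)^sL^{-\varepsilon s^2/2}\leq L^{3s-\varepsilon s^2/2}<1.\]
Fix targets for which this does not happen.
Then no web of the resulting schedule has a $K_{s,s}$ subgraph.

Each web has $n+m\in\mathcal{O}(L^{1+\varepsilon/2})$ vertices and more than $mL/(4k)\in\Omega(L^{1+\varepsilon})$ edges.
Its average degree is therefore at least $\Delta$ once $L$ is large enough.
\end{proof}

\section{Finding dispensable dominating vertices}\label{sec:release}

We now carry out the replacement argument.
If $D$ is a component of $G-N[C]$, then no vertex of $C$ has a neighbor in $D$.
Consequently $N(D)$ is disjoint from $C$, and every vertex of $N(D)$ has a neighbor in $C$.
The theorem below says that, unless a web appears, a few new dominating vertices make many old ones unnecessary.

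\begin{theorem}\label{thm:release}
Let $G$ be a graph, let $C\subseteq V(G)$, and let $D$ be a component of $G-N[C]$.
Let $\mathcal{S}=(I;T_1,\dots,T_m)$ be a $k$-schedule of width $L$, where $I$ is an independent subset of $C$.
Suppose that in every induced subgraph of $G$, every set of $L$ vertices is split by at most $k$ vertices.
Then either $G$ contains an $\mathcal{S}$-web as an induced subgraph, or there is a set $A\subseteq N[D]$ such that
\begin{enumerate}[a)]
\item\label{it:size} $|A|\leq L/4-1$,
\item\label{it:degree} every vertex of $A$ has at most $L$ neighbors in $C$, and
\item\label{it:release} for every component $D'$ of $G[D\setminus N[A]]$ there is a set $R\subseteq C$ with $|R|\geq L/4$ and
\[N(D')\subseteq N[(C\setminus R)\cup A].\]
\end{enumerate}
\end{theorem}

\begin{proof}
We go through the targets in order.

\paragraph{The $j$-th attempt ($1\leq j\leq m$).}
Suppose that the earlier attempts have produced vertices $y_1,\dots,y_{j-1}$.
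Let
\[B_j\coloneqq N(D)\setminus N\big[(C\setminus T_j)\cup\{y_1,\dots,y_{j-1}\}\big].\]
All neighbors in $C$ of a vertex of $B_j$ lie in $T_j$.
If some vertex of $B_j$ has more than $L/(4k)$ neighbors in $T_j$, we call one such vertex $y_j$ and say that the attempt \emph{fails}.
Otherwise the attempt \emph{succeeds}, and we stop.

\paragraph{If all attempts fail.}
By the definition of the sets $B_j$, the vertices $y_1,\dots,y_m$ are distinct and pairwise non-adjacent.
They lie in $N(D)$, and hence outside $I$.
Each $y_j$ has more than $L/(4k)$ neighbors in $I$, all of them in $T_j$.
As $I$ is independent, $G[I\cup\{y_1,\dots,y_m\}]$ is an $\mathcal{S}$-web.

\paragraph{If the $j$-th attempt succeeds.}
Let $H\coloneqq G[D\cup B_j\cup T_j]$.
By assumption, some set $Z\subseteq V(H)$ with $|Z|\leq k$ splits $T_j$ in $H$.
Note that $N_H[Z]=N[Z]\cap V(H)$.

\begin{claim}\label{claim:light}
$|T_j\cap N[Z]|\leq L/4$.
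\end{claim}

Let $z\in Z$.
If $z\in D$, then $N[z]$ misses $T_j$.
If $z\in T_j$, then $N[z]\cap T_j=\{z\}$, because $T_j$ is independent.
If $z\in B_j$, then $|N[z]\cap T_j|\leq L/(4k)$, because the attempt succeeded.
Since $L/(4k)\geq 1$, summing over $Z$ gives the claim.
\medskip

Define
\[A\coloneqq\{y_1,\dots,y_{j-1}\}\cup(Z\setminus T_j).\]
Then $A\subseteq N[D]$ and $|A|\leq m-1+k\leq L/4-1$, which is \ref{it:size}.
Every vertex of $A$ lies in $D$ or in some $B_i$, so its neighbors in $C$ are contained in a single target.
This gives \ref{it:degree}.

For \ref{it:release}, let $D'$ be a component of $G[D\setminus N[A]]$.
It avoids $N[Z\setminus T_j]$ by definition, and it avoids $N[T_j]$ because $D$ does.
So $D'$ lies in a component $Q$ of $H-N_H[Z]$.
Put
\[R\coloneqq T_j\setminus(Q\cup N[Z]).\]
Since $Z$ splits $T_j$ in $H$, we have $|T_j\cap Q|\leq L/2$.
With Claim~\ref{claim:light}, this gives $|R|\geq L/4$.

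The set $C'\coloneqq(C\setminus R)\cup A$ contains $C\setminus T_j$, the vertices $y_1,\dots,y_{j-1}$, and all of $Z$.
Let $b\in N(D')$.
We check that $b\in N[C']$.
\begin{itemize}
\item If $b\in D$, then $b\in N[A]$, since $D'$ is a component of $G[D\setminus N[A]]$.
\item If $b\in N(D)\setminus B_j$, then $b\in N[(C\setminus T_j)\cup\{y_1,\dots,y_{j-1}\}]$.
\item If $b\in B_j\cap N[Z]$, there is nothing to show.
\item If $b\in B_j\setminus N[Z]$, then $b\in Q$, since $b$ has a neighbor in $D'$.
The vertex $b$ has a neighbor $x\in C$, and $x\in T_j$ by the definition of $B_j$.
As $x$ is a vertex of $H$ with a neighbor in $Q$, it lies in $Q\cup N[Z]$.
So $x\in C\setminus R$.
\end{itemize}
Hence $N(D')\subseteq N[C']$, as required.
\end{proof}

\section{Finding a dominated tree-decomposition}\label{sec:decomp}

Both of our main theorems follow from the next statement.

\begin{theorem}\label{thm:technical}
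Let $\mathcal{S}$ be a $k$-schedule of order $n$ and width $L$, and let $G$ be a graph with no induced subgraph isomorphic to an $\mathcal{S}$-web.
If in every induced subgraph of $G$, every set of $L$ vertices is split by at most $k$ vertices, then $\gtw(G)\leq(2L+1)n+L$.
\end{theorem}

We first combine it with the two schedules from Section~\ref{sec:cleaning}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{S}$ be the $k$-schedule from Lemma~\ref{lem:affine}.
Since all induced subgraphs of $G$ are $k$-separable, none of them is an $\mathcal{S}$-web.
By Theorem~\ref{thm:technical}, $\gtw(G)\leq(2L+1)n+L\in\mathcal{O}(k^{14})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The first statement implies the second by Lemma~\ref{lem:packing} with $p=2$.
For any set $X$, the connected sets containing more than half of $X$ form a bramble, and if $N[Z]$ meets all of them, then $Z$ splits $X$.
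So the second statement implies the third, which clearly implies the fourth.

Assume the fourth statement, and choose an integer $t$ with $4ct^{1-\varepsilon}<t$.
Every balanced separator for $V(K_t)$ in $K_t$ has at least $t/2$ vertices.
By Observation~\ref{obs:subdivision}, the class $\mathcal{G}$ therefore contains no proper subdivision of $K_t$.

Let $s\coloneqq\lfloor6/\varepsilon\rfloor+1$, and let $\Delta$ be given by Theorem~\ref{thm:KO} for $s$ and the $1$-subdivision of $K_t$.
Take $k$, $L$, and $\mathcal{S}$ from Lemma~\ref{lem:random}.
Every $\mathcal{S}$-web contains a proper subdivision of $K_t$ as an induced subgraph.
As $\mathcal{G}$ is hereditary, none of its graphs has an induced $\mathcal{S}$-web.
Moreover $k\geq cL^{1-\varepsilon}$, so Theorem~\ref{thm:technical} applies to all graphs in $\mathcal{G}$ and yields the first statement.
\end{proof}

To prove Theorem~\ref{thm:technical}, we run the classical recursion with a dominating set $C$ in place of the boundary.
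While $C$ is small, we simply add a vertex of $D$ to it.
Once $C$ reaches a threshold, its spars-ity provides an independent subset of size $n$, and Theorem~\ref{thm:release} lets us continue without passing the threshold.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $K\coloneqq(2L+1)n$.
A \emph{position} is a pair $(C,D)$ of vertex sets such that
\begin{itemize}
\item $D$ is a component of $G-N[C]$,
\item $|C|\leq K$, and
\item $G[C]$ is $2L$-degenerate.
\end{itemize}

\begin{claim}\label{claim:step}
For every position $(C,D)$ there is a set $C^+$ with $C\subseteq C^+\subseteq C\cup N[D]$, $C^+\cap D\neq\emptyset$, and $|C^+|\leq K+L$ that has the following property.
For every component $E$ of $G[D\setminus N[C^+]]$, some $C_E\subseteq C^+$ makes $(C_E,E)$ a position.
\end{claim}

Such a component $E$ is connected and avoids $N[C^+]$.
So it suffices to make $G[C^+]$ $2L$-degenerate, and to find $C_E\subseteq C^+$ with $|C_E|\leq K$ and $N(E)\subseteq N[C_E]$.
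Choose any $v\in D$, and recall that $v$ has no neighbor in $C$.

\paragraph{Case 1:} $|C|<K$.
Put $C^+\coloneqq C\cup\{v\}$ and $C_E\coloneqq C^+$ for every $E$.
Adding an isolated vertex preserves degeneracy, and $N(E)\subseteq N(D)\cup N[v]\subseteq N[C^+]$.

\paragraph{Case 2:} $|C|=K$.
As $G[C]$ is $(2L+1)$-colorable, $C$ has an independent subset of size $n$.
Identify it with the ground set of $\mathcal{S}$.
Since $G$ has no induced $\mathcal{S}$-web, Theorem~\ref{thm:release} gives a set $A\subseteq N[D]$ satisfying \ref{it:size}--\ref{it:release}.
Put $C^+\coloneqq C\cup A\cup\{v\}$, so that $|C^+\setminus C|\leq L/4$.

By \ref{it:degree}, every vertex of $C^+\setminus C$ has degree at most $L+L/4$ in $G[C^+]$.
A subgraph of $G[C^+]$ either contains such a vertex or is a subgraph of $G[C]$.
Hence $G[C^+]$ is $2L$-degenerate.

Each component $E$ of $G[D\setminus N[C^+]]$ lies in a component $D'$ of $G[D\setminus N[A]]$, and $N(E)\subseteq N(D')\cup N[v]$.
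Let $R$ be given by \ref{it:release} for $D'$, and put $C_E\coloneqq(C\setminus R)\cup A\cup\{v\}$.
Then $N(E)\subseteq N[C_E]$ and
\[|C_E|\leq K-L/4+L/4=K.\]
This establishes Claim~\ref{claim:step}.

\begin{claim}\label{claim:induction}
For every position $(C,D)$, the graph $G[C\cup N[D]]$ has a rooted tree-decomposition whose root bag contains $C\cup N(D)$, and in which every bag is dominated by at most $K+L$ of its own vertices.
\end{claim}

We use induction on $|D|$.
Take $C^+$ from Claim~\ref{claim:step}, and let the root bag be
\[W\coloneqq C\cup N(D)\cup(D\cap N[C^+]).\]
Then $C^+\subseteq W\subseteq N[C^+]$, so $W$ is dominated by at most $K+L$ of its own vertices.

The remaining vertices of $C\cup N[D]$ are partitioned by the components $E$ of $G[D\setminus N[C^+]]$.
Each of these is smaller than $D$, since $C^+$ meets $D$.
Apply the induction hypothesis to each position $(C_E,E)$, and make the root of the resulting tree-decomposition of $G[C_E\cup N[E]]$ a child of our root.

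Every edge of $G[C\cup N[D]]$ lies within $W$ or has an end in some $E$, so it is contained in a bag.
Furthermore,
\[(C_E\cup N[E])\setminus E=C_E\cup N(E)\subseteq W,\]
and this set is contained in the root bag of the decomposition for $E$.
So the vertices of $E$ occur only in that decomposition, and every other vertex occurring there lies both in its root bag and in $W$.
Thus the nodes whose bags contain a given vertex form a subtree, and Claim~\ref{claim:induction} follows.
\medskip

For every component $D$ of $G$, the pair $(\emptyset,D)$ is a position.
Joining the corresponding decompositions into one tree shows that $\gtw(G)\leq K+L$.
\end{proof}

\section{Consequences for classes with excluded substructures}\label{sec:applications}

\subsection{Excluding even holes, three-path-configurations, claws, or a wheel}

We rely on the following separator theorems.
They are proved for arbitrary vertex weights, of which we need only the case of weights that are uniform on a set.

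\begin{theorem}[\cite{CGHLS15,CGHLS2,CCLMS,CGKM}]\label{thm:known}
For each of the four classes in Corollary~\ref{cor:classes} there is an integer $k$ such that all graphs in the class are $k$-separable.
For graphs without the $\ell$-wheel as an induced minor, one can take $k=(\ell-1)^2$.
\end{theorem}

The four references correspond to the four classes in the order listed.
All of these classes are hereditary, so Corollary~\ref{cor:classes} follows from Theorem~\ref{thm:main}.
For the $\ell$-wheel, the resulting bound is $\mathcal{O}(\ell^{28})$.

\subsection{Excluding a planar induced minor}

Conjecture~\ref{conj:GL} concerns only the set $X=V(G)$.
We pass to arbitrary sets by a known reduction with pendant vertices, see \cite{DGM}.

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
By Theorem~\ref{thm:equiv}, the second and third statements are equivalent, and they imply the first.
Now assume Conjecture~\ref{conj:GL}, and let $H$ be planar.
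Let $H'$ be a grid of minimum degree two that contains $H$ as an induced minor, and let $k$ be given by the conjecture for $H'$.
By Theorem~\ref{thm:equiv}, it is enough to show that every graph $G$ without $H$ as an induced minor is $k$-separable.

Let $X\subseteq V(G)$, and obtain $G'$ by attaching $a\coloneqq|V(G)|+1$ pendant vertices to each vertex of $X$.
In an induced minor model of $H'$ in $G'$, a pendant vertex cannot be a whole branch set, and it can be removed from any larger branch set.
So $G'$ does not have $H'$ as an induced minor, and $V(G')$ is split by a set $Z$ of at most $k$ vertices.
Replacing a pendant vertex of $Z$ by its neighbor does not shrink $N_{G'}[Z]$, so we may take $Z\subseteq V(G)$.

Suppose that a component of $G-N[Z]$ contains at least $(|X|+1)/2$ vertices of $X$.
The pendant vertices attached to these lie in one component of $G'-N_{G'}[Z]$, and there are at least $a(|X|+1)/2>|V(G')|/2$ of them.
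This is impossible, so $Z$ splits $X$ in $G$.
\end{proof}

\subsection{Packing non-adjacent paths and induced minors}

Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:packing} gives a linear packing theorem for arbitrary connected sets.

\begin{corollary}\label{cor:packing}
Suppose that all induced subgraphs of $G$ are $k$-separable, and let $\mathcal{F}$ be a family of connected vertex sets of $G$.
For every $p\geq 1$, either $\mathcal{F}$ has $p$ pairwise non-adjacent members, or all members of $\mathcal{F}$ meet $N[Z]$ for some set $Z$ of $\mathcal{O}(pk^{14})$ vertices.
\end{corollary}

Taking $\mathcal{F}$ to consist of the paths between two given sets yields an induced Menger theorem, with dominated separators, for each class in Corollary~\ref{cor:classes}.

We also obtain a link to the induced Erd\H{o}s--P\'osa property studied in \cite{CMPRR,CRT}.

\begin{corollary}
Suppose that Conjecture~\ref{conj:GL} holds.
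Then for every connected planar graph $H$ and every $p\geq 1$ there is an integer $g$ as follows.
Every graph $G$ has $p$ pairwise non-adjacent induced subgraphs that each contain $H$ as an induced minor, or a set $Z$ of at most $g$ vertices such that $H$ is not an induced minor of $G-N[Z]$.
\end{corollary}
\begin{proof}
If the first outcome fails, then $G$ excludes the disjoint union of $p$ copies of $H$ as an induced minor.
This graph is planar, so Theorem~\ref{thm:GL} bounds $\gtw(G)$ in terms of $H$ and $p$.
Apply Lemma~\ref{lem:packing} to the connected sets $U$ for which $H$ is an induced minor of $G[U]$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our results concern hereditary classes, and we make no claim about Conjecture~\ref{conj:sep} without this assumption.
The assumption is used twice.
It rules out induced webs, and in Theorem~\ref{thm:release} it lets us choose $Z$ inside a subgraph in which no vertex sees much of the target.

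A natural next step is to treat larger radii.

\begin{conjecture}
For all $k$ and $r$ there is a $k'$ with the following property.
Suppose that in every induced subgraph $H$ of $G$, every vertex set has a balanced separator covered by $k$ balls of radius $r$ in $H$.
Then $G$ has a tree-decomposition in which every bag is covered by $k'$ balls of radius $r$ in $G$.
\end{conjecture}

For $r\geq 2$, a failed attempt leaves behind a tree with many legs instead of a single vertex.
Setting aside the neighborhoods of all these legs costs more than a successful attempt recovers, so a further idea is needed.

One may also ask whether the bound $c|X|^{1-\varepsilon}$ in Theorem~\ref{thm:equiv} can be relaxed to $o(|X|)$.
Finally, we have not optimized the exponent in Theorem~\ref{thm:main}, and we do not know whether a linear bound holds, as it does for treewidth.

\end{document}
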